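# A Leonard theorem in two variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leonard's theorem classifies the finite systems of orthogonal polynomials in one variable whose duals are also orthogonal polynomials. We prove a two-variable analogue on the triangular lattice. For all sufficiently large $N$, the regular $A_2$-Leonard pairs of size $N$ form one explicit six-parameter family. Its members correspond to a Möbius transformation together with six points of the projective line. The Rahman polynomials, which are the wavefunctions of the superintegrable finite oscillator of Miki, Post, Vinet and Zhedanov, correspond to the identity transformation. We construct the analogous family in every rank.

## 1. Introduction

The finite oscillator of [MPVZ] lives on a triangle. It has two commuting position operators and two commuting number operators, and each pair acts by nearest-neighbour steps on the eigenbasis of the other. Which systems have this property?

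In one variable the answer is Leonard's theorem [L], recast by Terwilliger [T] as the classification of Leonard pairs. One obtains the $q$-Racah polynomials and their limits. Iliev and Terwilliger [IT] formulated the problem in higher rank as follows.

Let $\Delta_N=\{x\in\mathbb Z_{\ge0}^{M+1}:x_0+\dots+x_M=N\}$. Two points are *adjacent* if they differ by some $e_i-e_j$ with $i\ne j$. A matrix indexed by $\Delta_N$ is *local* if its entries vanish between distinct non-adjacent points.

**Definition.** Let $V$ be a complex vector space with a nondegenerate symmetric bilinear form. An *$A_M$-Leonard pair of size $N$* consists of two $M$-dimensional spaces $\mathcal X,\mathcal Y$, each made of commuting diagonalizable operators on $V$, such that:

- the joint eigenspaces of $\mathcal X$ and of $\mathcal Y$ are lines, spanned by orthonormal bases $(v_x)_{x\in\Delta_N}$ and $(v_n^*)_{n\in\Delta_N}$ respectively;
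- $\mathcal Y$ is local in the basis $v_x$, and $\mathcal X$ is local in the basis $v_n^*$;
- $\mathcal X$ and $\mathcal Y$ have no common invariant subspace except $0$ and $V$.

We call the pair *regular* if, for every $y\in\Delta_{N-1}$ and every $i$, the $M$ matrix entries
$$Y\mapsto Y(y+e_i,y+e_j)\qquad(j\ne i)$$
are linearly independent functionals on $\mathcal Y$, and the same holds for $\mathcal X$ in the basis $v^*_n$. Two pairs are *equivalent* if a linear isomorphism matches their labelled eigenlines and their spaces $\mathbb C+\mathcal X$ and $\mathbb C+\mathcal Y$.

For $M=1$, regularity is the usual requirement that the tridiagonal matrices be irreducible. Some such condition is needed for $M=2$. Otherwise any ordinary Leonard pair $(A,A^*)$ of the right dimension, laid along a Hamiltonian path of $\Delta_N$, gives the example $\mathcal X=\langle1,A\rangle$, $\mathcal Y=\langle1,A^*\rangle$.

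### Previous results

The multivariate Krawtchouk polynomials of Griffiths [G] and Hoare–Rahman [HR] give $A_M$-Leonard pairs [IT, I]. Crampé and Zaimi [CZ] introduced *factorized* $A_2$-Leonard pairs and built examples from products of $(q\text{-})$Hahn and dual $(q\text{-})$Hahn polynomials. These underlie recent discrete superintegrable models [BCV]. Iliev and Xu [IX] classified, under mild assumptions, single second-order difference operators on uniform lattices with orthogonal polynomial eigenfunctions.

Crampé and Zaimi note that no multivariate analogue of Leonard's theorem is known, and I know of none proved since. The difficulty is that neither the spectra nor the coefficients have a prescribed form.

### Results

For $u,v\in\mathbb C^2$ put $[u,v]=\det(u,v)$. Take $g\in SL_2(\mathbb C)$, with eigenvalues $q^{\pm1}$, and vectors $z_0,\dots,z_M,\zeta_0,\dots,\zeta_M\in\mathbb C^2$. Write
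$$z_{i,s}=g^sz_i,\qquad \zeta_{j,s}=g^{-s}\zeta_j,\qquad \{s\}=q^{s-1}+q^{s-3}+\dots+q^{1-s}.$$
The datum $(g,z,\zeta)$ is *admissible* if:

- **(a)** $\{s\}\neq0$ for $1\le s\le N$;
- **(b)** $[z_{i,s},z_{j,t}]\ne0$ for $i\ne j$ and $|s-t|<N$;
- **(c)** $[\zeta_{i,s},\zeta_{j,t}]\ne0$ for $i\ne j$ and $|s-t|<N$;
- **(d)** $[z_{i,s},\zeta_j]\ne0$ for all $i,j$ and $0\le s<N$.

**Theorem A.** For all $M,N\ge1$, every admissible datum defines a regular $A_M$-Leonard pair $\mathcal L(g,z,\zeta)$. Its eigenfunctions, spectrum, off-diagonal matrix entries and weight are given by (2), (3), (5) and (6) below.

**Theorem B (main theorem).** There is an absolute constant $N_0$ such that every regular $A_2$-Leonard pair of size $N\ge N_0$ is equivalent to some $\mathcal L(g,z,\zeta)$. The equivalence classes correspond bijectively to the admissible points of
$$\bigl(PGL_2\times(\mathbb P^1)^6\bigr)/PGL_2,$$
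where $PGL_2$ acts on the first factor by conjugation.

For example, if $g=\operatorname{diag}(q,q^{-1})$ and $z_i=(a_i,1)$ are generic, the spectrum of $\mathcal X$ is affinely equivalent to
$$\Bigl(\sum_i a_iq^{2x_i},\ \sum_ia_i^{-1}q^{-2x_i}\Bigr),\qquad x\in\Delta_N.$$
This is a two-dimensional $q$-Racah lattice. The degenerate cases require no limits: $g$ may be unipotent or scalar, and some of the six points may be fixed by $g$.

**Scope.** The proof gives no numerical value for $N_0$. Some lower bound is necessary, since the statement fails for $N=2$ (Section 6). Non-regular pairs, which include the factorized ones, are not classified here.

The construction uses two known devices: Lagrange interpolation at strings of points, as in Ito–Noumi [IN], and the exchange formula of the algebraic Bethe ansatz [KBI]. The resulting functions should be compared with the $A_n$ hypergeometric $6j$-symbols in [R]. The main new result is the classification.

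## 2. Proof of Theorem A

Let $V$ be the space of symmetric polynomials $F(u_1,\dots,u_N)$, with $u_a\in\mathbb C^2$, that are homogeneous of degree $M$ in each $u_a$. Then $\dim V=|\Delta_N|$. Let $Z_x$ be the list of the vectors $z_{i,s}$ with $0\le s<x_i$, and define $Z_n^*$ in the same way from the $\zeta_{j,s}$.

**Two bases.** For $y\in\Delta_{N-1}$, Lagrange interpolation and (b) give
$$F(Z_y,u)=\sum_jF(Z_{y+e_j})\prod_{k\ne j}\frac{[u,z_{k,y_k}]}{[z_{j,y_j},z_{k,y_k}]}.\tag{1}$$
By induction on $N$, the evaluations $F\mapsto F(Z_x)$ form a basis of the dual space of $V$. So do the evaluations at the $Z_n^*$. Iterating the analogue of (1) shows that the basis dual to the latter is
$$F_n=\sum\ \prod_{a=1}^N\ \prod_{k\ne j_a}\frac{[u_a,\zeta_{k,n_k^{a-1}}]}{[\zeta_{j_a,n^{a-1}_{j_a}},\zeta_{k,n_k^{a-1}}]}.\tag{2}$$
The sum is over paths $0=n^0,n^1,\dots,n^N=n$ with $n^a=n^{a-1}+e_{j_a}$.

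**The operators.** Put $a_x(u)=\prod_i[u,z_{i,x_i}]$. The Plücker identity gives
$$[u,gv][u,w]-[u,v][u,gw]=[u,gu][v,w].$$
Hence $a_x(u)-a_{Ne_0}(u)=[u,gu]\,\theta_x(u)$, where $\theta_x$ is a form of degree $M-1$ and
$$\theta_{Ne_0}=0,\qquad \theta_{y+e_i}(u)-\theta_{y+e_j}(u)=[z_{i,y_i},z_{j,y_j}]\prod_{k\ne i,j}[u,z_{k,y_k}].\tag{3}$$
Thus $\theta_x$ is polynomial in the datum, and (3) defines it for $g=\pm1$ too. Define $a_n^*$ and $\theta_n^*$ in the same way from $(g^{-1},\zeta)$. Set
$$(X(u)F)(Z_x)=\theta_x(u)F(Z_x),\qquad (Y(u)F)(Z_n^*)=\theta_n^*(u)F(Z_n^*).$$
Let $\mathcal X$ and $\mathcal Y$ be the spans of the $X(u)$ and of the $Y(u)$.

**Locality.** Take a generic datum and put $a^*(u)=\prod_j[u,\zeta_j]$. Define
$$D(u)F=a^*(u)\prod_a\frac{[u,g^{-1}u_a]}{[u,u_a]}\,F-[u,g^{-1}u]\sum_a\frac{a^*(u_a)}{[u,u_a]}\prod_{b\ne a}\frac{[u_a,g^{-1}u_b]}{[u_a,u_b]}\,F|_{u_a=u}.\tag{4}$$
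The poles along $[u,u_a]=0$ cancel between the two terms. The simple poles along $[u_a,u_b]=0$ cancel by symmetry. So $D(u)$ preserves $V$.

At $Z_n^*$ every term of the sum vanishes, because each $u_a$ is either some $\zeta_j$ or some $g^{-1}u_b$. The first term telescopes to $a_n^*(u)F(Z_n^*)$. Therefore
$$D(u)=a^*_{Ne_0}(u)+[u,g^{-1}u]\,Y(u).$$

At $Z_x$ a term of the sum survives only if $u_a$ is the last vector $z_{i,x_i-1}$ of its string. Expand the surviving terms by (1). This gives $(Y(u)F)(Z_x)=\sum_{x'}Y_u(x,x')F(Z_{x'})$, where $Y_u$ is local and, for $i\neq j$,
$$Y_u(y+e_i,y+e_j)=-c_i(y)\,\frac{\prod_{k\ne i,j}[u,z_{k,y_k}]}{\prod_{k\ne j}[z_{j,y_j},z_{k,y_k}]},\tag{5}$$
$$c_i(y)=\{y_i+1\}\,a^*(z_{i,y_i})\prod_{k\ne i,\ y_k>0}\frac{[z_{i,y_i+1},z_k]}{[z_{i,y_i+1},z_{k,y_k}]}.$$
Here we telescoped the product over $b$ and used $[g^sz,z]=\{s\}[gz,z]$. By continuity, locality and (5) hold for every admissible datum, and then $c_i(y)\ne0$. The symmetry $(g,z,\zeta)\leftrightarrow(g^{-1},\zeta,z)$ gives the same statements for $\mathcal X$.

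**The remaining axioms.** For fixed $i$, the $M$ forms $\prod_{k\ne i,j}[u,z_{k,y_k}]$ are independent. This gives regularity and $\dim\mathcal X=\dim\mathcal Y=M$. By induction on the distance from a corner, it also shows that a corner vector of either basis is cyclic for the other family. So both joint spectra are simple. There is no proper nonzero invariant subspace, because every edge carries a nonzero functional.

Finally, put
$$w(x)=\frac{\prod_{i<k}[z_{i,x_i},z_{k,x_k}]}{\prod_i\prod_{s=1}^{x_i}\Bigl(\{s\}\,a^*(z_{i,s-1})\prod_{k\ne i}[z_{i,s},z_k]\Bigr)},\tag{6}$$
cancelling the factors $[z_{i,N},z_k]$ when $x=Ne_i$. This is finite and nonzero. Defining $w(y)$ by the same formula, we have
$$w(y+e_i)\,c_i(y)=w(y)\Big/\prod_{k\ne i}[z_{i,y_i},z_{k,y_k}].$$
Hence $w(x)Y_u(x,x')$ is symmetric in $x,x'$. Both families are therefore symmetric for the form $\sum_xw(x)F(Z_x)F'(Z_x)$, and both eigenbases are orthogonal. ∎

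## 3. Elementary structure of regular pairs

From now on $M=2$, and $(\mathcal X,\mathcal Y)$ is an arbitrary regular pair. We regard vectors as functions of $x$. Let $\theta(x)\in\mathcal X^\vee\cong\mathbb C^2$ be the joint eigenvalue on $v_x$. These distinct points form the *grid*. Write

- $G_d$ for the polynomials of degree at most $d$ on $\mathcal X^\vee$, viewed also as functions on the grid;
- $\widehat{\mathcal X}=\mathbb C+\mathcal X=G_1$;
- $S=\operatorname{Sym}\mathcal Y$, the polynomial ring on $\mathcal Y^\vee$.

The *rows* of direction $i$ are the sets $R_{i,s}=\{x:x_i=s\}$. The rows $R_{i,0}$ are the *sides*. A row is *straight* if its image under $\theta$ lies on a line.

There is only one two-step path between points two steps apart in a row. Since $\mathcal Y$ is commutative, all edge functionals along $R_{i,s}$ are therefore nonzero multiples of one $\ell_{i,s}\in\mathcal Y^\vee$. Regularity says that
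$$\ell_{i,s}\not\parallel\ell_{j,t}\qquad(i\ne j,\ s+t<N).\tag{7}$$

Let $p_{i,s}\in\mathcal Y$ span the kernel of $\ell_{i,s}$, and let $\{i,j,k\}=\{0,1,2\}$. Of the two steps from $x$ that lower $x_i$, the operator $p_{j,x_j}$ makes only the step to $x+e_j-e_i$, with a nonzero coefficient. Iterating gives the following, for $d\le x_i$.

> **(S)** The part of $hv_x$ in the row $R_{i,x_i-d}$, for $h\in S_d$, defines an isomorphism from $S_d$ onto the span of the $v_{x+ae_j+be_k-de_i}$ with $a,b\geq0$, $a+b=d$. The product $\prod_{s<a}p_{j,x_j+s}\prod_{s<b}p_{k,x_k+s}$ maps to a nonzero multiple of the corresponding basis vector.

Put $\varphi_j=v^*_{Ne_j}$. By (S) and its dual, for $d\le N$,
$$S_{\le d}\,v_{Ne_i}=\langle v_x:x_i\ge N-d\rangle,\qquad \varphi_jG_d=\langle v_n^*:n_j\ge N-d\rangle.\tag{8}$$
We use three consequences, as well as their duals.

- The function $\varphi_j$ vanishes nowhere, and $G_N$ maps isomorphically onto the functions on the grid.
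- For $Y\in\mathcal Y$, the local operator $Y^{(j)}=\varphi_j^{-1}Y\varphi_j$ preserves every $G_d$.
- A nonzero $f\in G_d$ is nonzero at no fewer than $\dim fG_{N-d}=\binom{N-d+2}2$ grid points. So it has at most $d(N+1)$ zeros on the grid.

**Lemma 1.** Let $N$ be large and fix $i$. Either the points $[\ell_{i,s}]\in\mathbb P^1$ coincide for $1\le s\le N-2$, or each value occurs at most $150$ times for $1\le s\le N/2$.

*Proof.* Suppose that $[\ell]$ occurs $151$ times, and let $Y\ne0$ be killed by $\ell$. Consider the matrix $\bigl(Y^{(0)}(ff')(x)\bigr)$, indexed by monomials $f,f'\in G_6$. Polynomials of degree $6$ interpolate on any seven points. So the rank of this matrix is the number of nonzero entries $Y(x,x')$.

For interior $x$, this rank is at most $5$ exactly when some row through $x$ has functional $[\ell]$. The $6\times6$ minors lie in $G_{72}$. They vanish at no fewer than $151(N/2-1)>72(N+1)$ points, so they vanish identically. Thus every interior point lies on a row with functional $[\ell]$.

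By (7), no row of another direction with index at most $N/2$ has this functional. For $1\le s\le N-2$, the row $R_{i,s}$ contains an interior point whose other two coordinates are at most $N/2$. Hence $[\ell_{i,s}]=[\ell]$. ∎

## 4. Some side is straight

This section is the core of the proof.

**Proposition 2.** If $N$ is sufficiently large, some side of the grid is straight.

Suppose not, and take a sequence of counterexamples with $N\to\infty$. Pass to an ultraproduct over a nonprincipal ultrafilter. The scalars become an algebraically closed field $\mathbb K$ of characteristic zero, and $N$ becomes infinite.

By Łoś's theorem, the statements of Section 3 remain valid, as do inductions carried out inside the members of the sequence. "Finite" refers to ordinary integers. The ring $S$ is the ordinary polynomial ring $\mathbb K[Y_1,Y_2]$, where $Y_1,Y_2$ is a basis of $\mathcal Y$.

We shall show that the seven-point stencil in the basis $v_n^*$ bounds the rank of a certain module by $7$. We then compute in the basis $v_x$ and contradict this bound.

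### 4.1 A module of rank at most seven

Let $\mathcal B_d$ be the span of the operators $fXh$ with $X\in\widehat{\mathcal X}$, $f,h\in S$ and $\deg f+\deg h\le d$. Put
$$\mathcal M=\bigoplus_{d\geq0}\mathcal B_d/\mathcal B_{d-1}.$$
This is a graded $S$-bimodule. Transposition is an involution of $\mathcal M$ that exchanges the two actions.

**Lemma 3.** As a left $S$-module, $\mathcal M$ is finitely generated, of rank at most $7$.

*Proof.* Identify $h\in S$ with $hv_{Ne_0}$. By (8), each $B\in\mathcal B_d$ acts on $S$ and raises degrees by at most $d$.

The operator $B$ is local in the basis $v_n^*$. So the value of $Bh$ at a point of the dual grid is a linear combination of the values of $h$ at that point and its at most six neighbours. Consequently the left-linear map $B\mapsto(Bh)_h$, where $h$ runs over the monomials of degree at most $6$, is injective. Moreover, all $8\times8$ minors formed from its images vanish on the dual grid, and hence vanish identically.

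After homogenization, $\bigoplus_d\mathcal B_d$ is thus a graded submodule, of rank at most $7$, of a finitely generated free $S[t]$-module. It is finitely generated. Its quotient by $t$ is $\mathcal M$, which has the same rank by comparison of Hilbert polynomials. ∎

By the Cayley–Hamilton theorem there is a finite $m\ge2$ such that
$$\beta Y_a^m=\sum_{j<m}c_{a,j}\,\beta Y_a^j\qquad(\beta\in\mathcal M,\ a=1,2),\tag{9}$$
with $c_{a,j}\in S_{m-j}$. The transposed relations hold too.

An operator in $\mathcal B_d$ has no nonzero entries between points at distance greater than $d$. Its entries at distance $d$ depend only on its class in $\mathcal M$. Let $r$ be a step along a row with functional $\ell$, and let $f,h$ be homogeneous of total degree $d$. The entry of $fXh$ from $x$ to $x+dr$ is
$$f(\ell)\,h(\ell)\,X\bigl(x+(\deg h)r\bigr),\tag{10}$$
multiplied by a nonzero factor independent of $f,X,h$.

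Define $\varpi\beta=Y_1\beta Y_2-Y_2\beta Y_1$. Consider the entries of $\varpi X$ that lower $x_i$ by $2$. Those along rows vanish by (10). By (7) and $[Y_1,Y_2]=0$, the remaining entry, from $x$ to $x+e_j+e_k-2e_i$, is
$$X(x+e_j-e_i)-X(x+e_k-e_i),\tag{11}$$
multiplied by a nonzero factor independent of $X$.

**Lemma 4.**

1. If $X\in\widehat{\mathcal X}$ vanishes at $m$ consecutive points of a row, it vanishes on that row.
2. For finite $b$, the rows $R_{i,b}$ and $R_{i,b+1}$ are not both straight.
3. No nonzero $X\in\mathcal X$ is constant along each row of direction $i$ inside a subtriangle $\mu+\Delta_{2m}\subset\Delta_N$.

*Proof.* (1) Apply (10) to (9), with $\beta=X$ and $\ell(Y_a)\ne0$, in both directions along the row.

(2) Suppose the two rows lie on lines $L=0$ and $L'=0$. It suffices to show, for $b\ge1$, that $R_{i,b-1}$ is straight, since iteration then gives a straight side.

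A line contains at most $N+1$ grid points. So $LL'$ has at most $2b+1$ zeros on $R_{i,b-1}$. Let $E$ be the set of the other grid points of that row at finite distance from one of its ends.

Choose $Y\in\mathcal Y$ nonzero on every edge. For $h\in G_d$, the restriction of $Y^{(0)}(LL'h)$ to $R_{i,b}$ lies in $G_{d+2}|_{L=0}$, which has dimension $d+3$. It is obtained from $LL'h|_{R_{i,b-1}}$ by a bidiagonal map with one-dimensional kernel. Hence $\dim G_d|_E\le d+4$ for every finite $d$.

The Zariski closure of the infinite set $E$ is therefore the union of a line and a finite set. By (1), $R_{i,b-1}$ is straight.

(3) Suppose there is such an $X$, and let $x^0=\mu+2me_i$. For a monomial $h$ of degree $d$, consider the part of $(\varpi X)hv_{x^0}$ in the row $x_i=x_i^0-d-2$. By (11), it vanishes for $d\le2m-2$. A monomial of larger degree is divisible by $Y_1^m$ or $Y_2^m$. So (9) and induction, carried out in the members of the sequence, show that it vanishes for all $d\le x_i^0-2$.

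By (S) and (11), $X$ is then constant on at least $m$ consecutive points of $R_{i,1}$, and likewise of $R_{i,2}$. This contradicts (1) and (2). ∎

By Lemma 1, there are two cases to consider.

### 4.2 First case: some sequence of functionals is not constant

We may assume that $[\ell_{1,s}]$, for $s=0,1,2,\dots$, takes each value only finitely often.

Taking leading terms in the action used in Lemma 3 maps $\mathcal M$ onto a bimodule $\mathcal M_0\subset\operatorname{End}S$. By (S), each $X$ acts diagonally, with eigenvalue $X(x)$, on the basis
$$\Pi_x=\prod_{s<x_1}p_{1,s}\prod_{s<x_2}p_{2,s}\qquad(x_1,x_2\text{ finite}).$$
The ideal $\Pi_xS$ is spanned by the $\Pi_{x'}$ with $x_1'\ge x_1$ and $x_2'\ge x_2$. Hence **every element of $\mathcal M_0$ preserves every ideal $\Pi_xS$.**

By (11), $\varpi X$ is a weighted shift in this basis. For a basis $X_1,X_2$ of $\mathcal X$, the two weight functions are linearly independent, by Lemma 4(3). So
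$$\operatorname{rank}\varpi\mathcal M_0\ge2.\tag{12}$$

Let $\Sigma\subset\mathcal Y^\vee\times\mathcal Y^\vee$ be the support of $\mathcal M_0$ as an $S\otimes S$-module. It is a cone. By (9) and its transpose, it is finite over both factors. In particular it contains no point $(u,0)$ with $u\ne0$. The element $\varpi\in S\otimes S$ vanishes at $(u,u')$ exactly when $u\parallel u'$.

**Claim.** If $P$ is a two-dimensional irreducible component of the support of $\varpi\mathcal M_0$, then its transpose is not contained in $\Sigma$.

*Proof.* For suitable finitely many homogeneous $h$, the map $\beta\mapsto(\beta(h))_h$ embeds $\mathcal M_0$ in a free left module. Hence, for $u$ outside finitely many *exceptional* lines through the origin, the values $\beta(h)(u)$ separate the elements of the left fibre $\mathcal M_0/\mathfrak m_u\mathcal M_0$.

Let $U$ be the infinite set of non-exceptional directions among the $[\ell_{1,s}]$. For $u\in U$, let $\nu(u)$ be the first index at which it occurs. The polynomial
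$$\Pi=p_{1,0}\cdots p_{1,\nu(u)}$$
vanishes at $u$, and $\mathcal M_0$ preserves $\Pi S$. So right multiplication by $\Pi$ annihilates the fibre at $u$.

On this fibre, $\varpi$ is a nonzero multiple of right multiplication by $p_{1,\nu(u)}$. The generalized kernel of $\varpi$ is supported at points $(u,tu)$ with $t\ne0$. The other factors of $\Pi$ are invertible there, so $\varpi$ vanishes on its generalized kernel. Thus $\varpi$ and $\varpi^2$ have equal rank on the fibres over infinitely many directions, and hence on the generic fibre. It follows that $P\not\subset\{\varpi=0\}$.

We can therefore choose $(u,u')\in P$ with $u\in U$, $u'\not\parallel u$ and $u'$ non-exceptional. Then $\Pi(u')=0$, so $u'\in U$ and $\nu(u')<\nu(u)$. If $(u',u)$ were in $\Sigma$, the same argument would give the opposite inequality. ∎

The bimodule $\varpi\mathcal M$ maps onto $\varpi\mathcal M_0$. By transposition, it also maps onto $\varpi\mathcal M_0$ with the two actions exchanged. These two quotients have the same Hilbert function, and hence the same rank. By the Claim, their supports have no two-dimensional component in common. So (12) gives $\operatorname{rank}\varpi\mathcal M\ge4$, and Lemma 3 gives
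$$\operatorname{rank}(\mathcal M/\varpi\mathcal M)\le3.$$

For every sufficiently large finite $s$, the left fibre $W$ of $\mathcal M/\varpi\mathcal M$ at $\ell=\ell_{1,s}$ therefore has dimension at most $3$. Let $r$ be a step along $R_{1,s}$, and let $x$ be any point of that row at infinite distance from both ends. Formula (10), for $r$ and for $-r$, defines linear functionals on $W$.

Suppose the row is not straight. By Lemma 4(1), these functionals separate $\widehat{\mathcal X}$. So $\widehat{\mathcal X}$ embeds in $W$ and fills it. Choose $Y$ with $\ell(Y)=1$. For each $X\in\mathcal X$ there is $X'\in\widehat{\mathcal X}$ with $XY=X'$ in $W$. Then (10) gives
$$X(x+r)=X'(x)=X(x-r).$$
This contradicts the injectivity of $\theta$.

Hence $R_{1,s}$ is straight for all large finite $s$, which contradicts Lemma 4(2).

### 4.3 Second case: all three sequences are constant

We work on the lattice $\Lambda\cong\mathbb Z^2$ of points at finite distance from a central vertex. By Lemma 4(3), $\widehat{\mathcal X}$ restricts injectively to $\Lambda$.

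List the six steps in cyclic order as $r_a$, $a\in\mathbb Z/6$, so that $r_{a+1}=r_a+r_{a+2}$. Let $T_a$ be translation by $r_a$. The edges parallel to $r_a$ have functional $\ell_a=\ell_{a+3}$, scaled so that $\ell_0+\ell_1+\ell_2=0$. Define $p_a\in\mathcal Y$ by $\ell_a(p_a)=0$ and $\ell_{a+1}(p_a)=1$. Then
$$p_0+p_1+p_2=0,\qquad Y=\ell_{a+1}(Y)\,p_a-\ell_a(Y)\,p_{a+1}.$$

Let $\beta\in\mathcal M$ have degree $d$. As in (S), there is a unique $\beta_a(x)\in S_d$ with the same entries as $\beta$ from $x$ to the points $x+sr_a+tr_{a+1}$, where $s,t\geq0$ and $s+t=d$. We have $X_a=X$, $(Y\beta)_a=Y\beta_a$, and
$$(\beta Y)_a=\bigl(\ell_{a+1}(Y)\,p_aT_{a+1}-\ell_a(Y)\,p_{a+1}T_a\bigr)\beta_a.\tag{13}$$

Let $\mathbb F$ be the fraction field of $S$. Let $\mathcal E\subset\mathbb F^6\otimes\operatorname{Fun}(\Lambda,\mathbb K)$ be the $\mathbb F$-span of the tuples $(\beta_a)_a$. By Lemma 3, $\dim_{\mathbb F}\mathcal E\le7$. We identify a function $f$ with the tuple $(f,\dots,f)$.

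**Decomposition by characters.** By (13), each coordinate projection of $\mathcal E$ is stable under two independent translations. Being finite-dimensional, it is stable under all translations. So it equals $\mathbb F\otimes R$, where $R$ is the finite-dimensional span of all translates of $\widehat{\mathcal X}$.

Write $R=\bigoplus R_\chi$, where $\chi$ runs over characters of $\mathbb Z^2$ and $R_\chi$ consists of polynomial multiples of $\chi$. On the $a$-th copy of $\mathbb F\otimes R_\chi$, right multiplication by $Y$ has the single eigenvalue $\gamma_{a,\chi}(Y)$. Here $\gamma_{a,\chi}\in GL(\mathcal Y)$ is given by
$$p_a\mapsto\chi(r_{a+1})\,p_a,\qquad p_{a+1}\mapsto\chi(r_a)\,p_{a+1}.$$
Thus $\mathcal E=\bigoplus_\gamma\mathcal E_\gamma$ splits into joint generalized eigenspaces, and $\dim\mathcal E_{\gamma_{a,\chi}}\ge\dim R_\chi$. The following facts are immediate from the definition.

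- $\gamma_{a+3,\chi}=\gamma_{a,\chi}^{-1}$, and $\gamma_{a,\chi}=1$ only if $\chi=1$.
- For $\chi\ne1$, the map $\gamma_{a,\chi}$ is scalar for at most one $a$ modulo $3$.
- A nonscalar $\gamma_{a,\chi}$ arises only from $(a,\chi)$ and $(a+3,\chi^{-1})$, as its eigenlines show.

**Two tests for independence.** For $\beta\in\mathbb F^6$ put $I(\beta)=\sum_a\beta_a/(p_ap_{a+1})$. Consider the map
$$\mathbb F\oplus\mathbb F^6\to\mathbb F^6,\qquad(f,b)\mapsto(f+b_{a+1}p_a-b_ap_{a+1})_a.$$
Its image lies in $\ker I$, and it already has rank $5$ on $f=0$. So its image is $\ker I$ and its kernel has dimension $2$. The kernel is spanned by the elements $(-Y,(\ell_a(Y))_a)$ with $Y\in\mathcal Y$. Hence $J_a=b_a-b_{a+3}$ is a well-defined functional on $\ker I$.

For any function $f$, formula (13) gives
$$I(f)=I(fY)=0,\qquad J_a(f)=0,\qquad J_a(fY)=\ell_a(Y)(T_a-T_a^{-1})f.\tag{14}$$
With $c_a=\ell_a(Y)$, it also gives $I(fY^2)=-\sum_a(c_a^2T_a^2+2c_ac_{a+1}T_aT_{a+1})f$. In particular,
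$$I(fp_{a+2}^2)=-(T_a-T_{a+1})^2\,(1+T_a^{-2}T_{a+1}^{-2})f.\tag{15}$$

We now exclude each possibility for $R$.

*(i) Some character $\chi$ with $\chi^2\ne1$ occurs.* The six maps $\gamma_{a,\chi}$ and the identity are distinct. So they exhaust the eigenvalues on $\mathcal E$, each with multiplicity one. It follows that $R\subset\langle1,\chi,\chi^{-1}\rangle$, and so $\widehat{\mathcal X}$ equals this space. Take a nonscalar $\gamma=\gamma_{a,\chi}$. The components of $\chi$ and $\chi^{-1}$ in $\mathcal E_\gamma$ are nonzero and are supported in the coordinates $a$ and $a+3$ respectively. So $\dim\mathcal E_\gamma\ge2$, a contradiction.

*(ii) All characters that occur satisfy $\chi^2=1$, and $e=\sum_{\chi\ne1}\dim R_\chi>0$.* Each nontrivial character is $(-1)^{x_i}$ for some $i$. It contributes the eigenvalue $-1$ and two nonscalar eigenvalues of its own. Hence
$$\sum_{\gamma\ne1}\dim\mathcal E_\gamma\ge2e+1.$$

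Let $\rho\geq1$ be the dimension of the projection of $\widehat{\mathcal X}$ to $R_1$. By Lemma 4(3), $\widehat{\mathcal X}$ contains no function $(-1)^{x_i}$. This forces $\rho+e\ge4$.

The projection lies in $\mathcal E_1$. If $\rho\ge2$, it contains a nonconstant polynomial $f$. For $Y\ne0$, the number $\ell_a(Y)$ is nonzero in at least two directions, so some $J_a(fY)$ is nonzero. Thus $\dim\mathcal E_1\ge\rho+2$, and $\dim\mathcal E\ge\rho+2e+3\ge8$. If $\rho=1$, then $e\ge3$ and $\dim\mathcal E\ge2e+2\ge8$. Both are impossible.

*(iii) $\theta$ is polynomial on $\Lambda$.* A polynomial invariant under $T_a^2$ is invariant under $T_a$. So by (14) and Lemma 4(3), the four tuples $X_iY_j$ have independent images under $(J_a)_a$. Together with $1,X_1,X_2$ they span seven dimensions. They therefore span $\mathcal E$, and $I$ vanishes on $\mathcal E$.

The last operator factor in (15) is injective on polynomials. So the second differences of $\theta$ vanish in all three directions, and $\theta$ is affine on $\Lambda$. Then some nonzero $X\in\mathcal X$ is constant along the rows of one direction, contrary to Lemma 4(3).

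This proves Proposition 2. ∎

## 5. Proof of Theorem B

We return to a single complex pair, with $N$ large.

### Step 1. Every row is straight

The side $R_{i,0}$ is straight exactly when $\varphi_0G_1$ meets $\langle v_x:x_i\ge1\rangle=S_{\le N-1}v_{Ne_i}$ nontrivially. The vector $v_{Ne_i}$ has no zero coordinate in the basis $v_n^*$. So by (8), the condition says that some nonzero element of $S_{\le N-1}$ vanishes at all dual grid points with $n_0<N-1$. This does not involve $i$. By Proposition 2, all three sides are straight.

Fix $i$ and $k\le N$. Let $D_b$ be the space of restrictions to $R_{i,b}$ of those elements of $\varphi_0G_k$ that vanish on all earlier rows. By (S), we may regard $D_b$ as a subspace of $S_{N-b}$, and then $\mathcal YD_{b+1}\subset D_b$. Hence $\dim D_b>\dim D_{b+1}$ whenever $D_{b+1}\ne0$. Also $\dim D_0\le k+1$ and $\sum_b\dim D_b=\binom{k+2}2$. This forces $D_k\ne0$.

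So some nonzero $f_k\in G_k$ vanishes on the first $k$ rows. By the count in Section 3, it has no other zeros on the grid. We claim that, up to scalars,
$$f_k=L_{i,0}\cdots L_{i,k-1},$$
where $L_{i,s}\in G_1$ vanishes on $R_{i,s}$ and at no point of a later row. Assume this for $k-1$. Then $f_k$ is divisible successively by $L_{i,0},\dots,L_{i,k-2}$, because $R_{i,s}$ has more than $k-s$ points. The remaining factor vanishes on $R_{i,k-1}$, which proves the claim.

Write $L_{i,s}=[\xi_{i,s},\cdot\,]+\text{const}$, so that $\xi_{i,s}\in\mathcal X^\vee$ is the direction of the line. No elementary triangle of the grid is flat. Otherwise the three rows along its edges, which contain at least $2N-1>N+1$ points, would lie on one line. So the lines of different rows through a vertex are distinct.

Let $\zeta_j\in\mathcal X^\vee$ be the functional carried by the edges of the side $n_j=0$ of the dual triangle. The only path of length at most $N$ between two corners runs along a side. Hence, for $f\in G_N$, the number $\langle\varphi_0,f\varphi_1\rangle$ is a fixed nonzero multiple of the value at $\zeta_2$ of the degree $N$ part of $f$. The same holds cyclically.

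Take $f=\prod_i\prod_{s<x_i}L_{i,s}$, which is supported at the single grid point $x$. We obtain $[\xi_{i,s},\zeta_j]\ne0$ and
$$\varphi_j(x)=\text{const}_j\cdot\eta(x)\Big/\prod_i\prod_{s<x_i}[\xi_{i,s},\zeta_j],\tag{16}$$
where $\eta$ vanishes nowhere and does not depend on $j$.

### Step 2. A bilinear relation

**Lemma 5.** For $i\ne j$ and $1\le k<N$, there is a nonzero bilinear form $\Phi_k$ on $\mathcal Y^\vee\times\mathcal X^\vee$ such that
$$\Phi_k(\ell_{j,b},\xi_{i,a})=\Phi_k(\ell_{i,a},\xi_{j,b})=0\qquad(a+b=k).$$

*Proof.* Take $(i,j)=(0,1)$ and $s=N-1-k$. Consider matrices $C(x,x')$ supported on the edges from $x\in R_{2,s}$ to $x'\in R_{2,s+1}$. Let $t$ be an affine coordinate on the line of $R_{2,s+1}$. Let $\mathcal V$ be the space of such matrices for which $C1$ and $Ct$ are polynomials of degree at most $1$ and $2$, respectively, on the line of $R_{2,s}$.

Each $x$ has at most two neighbours $x'$, so these two polynomials determine $C$. Each end of $R_{2,s}$ has only one such neighbour, which gives two independent conditions. Hence $\dim\mathcal V\le2+3-2=3$.

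For $h\in G_1$, apply $Y^{(c)}$ to $L_{2,0}\cdots L_{2,s}h$, where $c\in\{0,1,2\}$. The result vanishes on the first $s$ rows. So it is $L_{2,0}\cdots L_{2,s-1}$ times a polynomial of degree at most $\deg h+1$. Restricting this polynomial to $R_{2,s}$ gives an element of $\mathcal V$. By (16), up to an overall scalar, its entries on the edges to $x+e_2-e_0$ and $x+e_2-e_1$ are
$$\ell_{1,x_1}(Y)\,[\xi_{0,x_0-1},\zeta_c]\quad\text{and}\quad\ell_{0,x_0}(Y)\,[\xi_{1,x_1-1},\zeta_c],$$
multiplied by nonzero factors that depend only on the edge.

The $\zeta_c$ span $\mathcal X^\vee$. We thus get a linear map from the four-dimensional space $\mathcal Y\otimes\mathcal X^\vee$ to $\mathcal V$. A nonzero element of its kernel gives $\Phi_k$. ∎

### Step 3. The Möbius transformation

Put $\kappa=\lfloor(N-1)/2\rfloor$. Call $i$ *stationary* if $[\xi_{i,s}]\in\mathbb P^1$ is constant for $0\le s<\kappa$.

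Suppose neither $i$ nor $j$ is stationary, and let $k\in\{\kappa-1,\kappa\}$. Then $\Phi_k$ is nondegenerate. Indeed, suppose $\Phi_k(\ell,\xi)=\ell(Y)[\xi,v]$. By (7), $Y$ cannot be killed both by some $\ell_{i,a}$ and by some $\ell_{j,b}$ with $a,b\le\kappa$. So one of $i,j$ would be stationary.

Thus there are projective isomorphisms $\tau_k$ with
$$[\xi_{i,a}]=\tau_k[\ell_{j,k-a}],\qquad[\xi_{j,b}]=\tau_k[\ell_{i,k-b}].$$
The Möbius map $\sigma=\tau_\kappa\tau_{\kappa-1}^{-1}$ advances both sequences $[\xi_{i,s}]$ and $[\xi_{j,s}]$ by one step, for $s<\kappa$. By these formulas and Lemma 1, each of the two sequences takes at least three values. So each determines $\sigma$. In particular, if no index is stationary, a single $\sigma$ advances all three sequences.

To treat stationary indices, choose a subtriangle $\mu+\Delta_4\subset\Delta_N$ with all $\mu_i+3<\kappa$. For $y\in\mu+\Delta_3$ there is a scalar $\lambda(y)\ne0$ such that
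$$\theta(y+e_i)-\theta(y+e_j)=\lambda(y)\,[\xi_{i,y_i},\xi_{j,y_j}]\,\xi_{k,y_k}\qquad(\{i,j,k\}=\{0,1,2\}).\tag{17}$$
For $t\in\mu+\Delta_2$, the edge vectors of the triangle with vertices $t+e_i+e_j$ sum to zero. So the triple $(\lambda(t+e_i))_i$ is proportional to $(\rho_i)_i$, where
$$\rho_i=\frac{[\xi_{j,t_j+1},\xi_{k,t_k+1}]}{[\xi_{j,t_j},\xi_{k,t_k}]}.\tag{18}$$

Suppose $0$ is stationary. Choose coordinates and scalings so that
$$\xi_{0,\mu_0+s}=(1,0),\qquad\xi_{1,\mu_1+s}=(a_s,1),\qquad\xi_{2,\mu_2+s}=(b_s,1).$$
Then $\rho_1=\rho_2=1$, so $\lambda(y)$ depends only on $y_0$. Consequently
$$\frac{a_{s+1}-b_{s'+1}}{a_s-b_{s'}}\quad\text{depends only on }s+s'\qquad(s+s'\le2).\tag{19}$$

If another index is stationary, say $2$, we may take $b_s=0$. Then (19) says that $a_0,\dots,a_3$ is a geometric progression. A dilation advances all three sequences.

Otherwise some $\sigma(a)=(\alpha a+\beta)/(\gamma a+\delta)$, of determinant $1$, advances $a_s$ and $b_s$. The ratio in (19) equals $1/\bigl((\gamma a_s+\delta)(\gamma b_{s'}+\delta)\bigr)$. So there is a constant $c\neq0$ with
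$$\gamma\sigma(a)+\delta=c(\gamma a+\delta)$$
at the three distinct points $a_0,a_1,b_0$. If $\gamma\ne0$, then $\sigma$ agrees with an affine map at three points and is affine, which is absurd. So $\gamma=0$, and $\sigma$ fixes the direction $(1,0)$.

In every case, one Möbius map advances all three sequences on the subtriangle. Lift it to $g\in SL_2$, and scale the directions so that $\xi_{i,s}=g^sz_i$ there. By (18), $\lambda$ is constant, and we absorb it into $z_0$. Then (17) becomes (3), with $\theta_x(u)=[u,\theta(x)]$. So after a translation, $\theta$ agrees on $\mu+\Delta_4$ with the model grid defined by (3).

This agreement spreads to all of $\Delta_N$. Both grids have straight rows. Suppose they agree on a subtriangle of size $d\ge4$, and adjoin a new row, with points indexed by $(a,b)$, $a+b=d+1$. Each point with $2\le a\le d-1$ is the intersection of two distinct known lines. There are at least two such points, so they determine the line of the new row. Each remaining point is the intersection of this line with a known line.

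The datum $(g,z,\zeta)$ satisfies (b), because adjacent grid points are distinct. It satisfies (d) by Step 1. It satisfies (a) because summing (3) along a row gives
$$\theta\bigl((N-s)e_0+se_1\bigr)-\theta\bigl((N-s)e_0+se_2\bigr)=\{s\}\,[z_1,z_2]\,z_{0,N-s}.$$

### Step 4. The operators

Put $\psi_j(x)=\prod_{v\in Z_x}\prod_{k\ne j}[v,\zeta_k]$. By (d), it vanishes nowhere. Let $Y'(u)$ be the local matrix with off-diagonal entries (5), and with diagonal chosen so that $Y'(u)\psi_0=0$.

If (c) holds, then $\psi_j(x)$ is a constant multiple of $F_{Ne_j}(Z_x)$, and $Y'(u)$ is the operator $Y(u)$ of Section 2. In that case
$$Y'(u)\,\psi_jG_d\subset\psi_jG_d,\qquad\det(t-Y'(u))=\prod_n(t-\theta_n^*(u)).\tag{20}$$
Condition (c) holds for generic $\zeta$. So by continuity, (20) holds for our datum too.

By (16), a diagonal change of basis identifies each $\psi_j$ with a multiple of $\varphi_j$. By (8),
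$$\mathbb Cv_n^*=\bigcap_j\varphi_jG_{N-n_j}.$$
Hence $Y'(u)$ is diagonal in the basis $v_n^*$ and commutes with $\mathcal Y$.

By locality, $Y'(u)v_{Ne_0}\in(\mathbb C+\mathcal Y)v_{Ne_0}$. Since $v_{Ne_0}$ is cyclic for $\mathcal Y$, it follows that $Y'(u)\in\mathbb C+\mathcal Y$. By (5), the identity and the $Y'(u)$ span three dimensions, so they span $\mathbb C+\mathcal Y$.

The joint spectrum of $\mathcal Y$ is simple. So by (20), the forms $\theta_n^*$ are distinct, and the dual of (3) gives (c). The datum is therefore admissible, and our pair is equivalent to $\mathcal L(g,z,\zeta)$.

Finally, the pair determines the datum projectively. The $[z_{i,s}]$ are the directions of its grid lines. The Möbius map is determined by the three conditions $[z_{i,0}]\mapsto[z_{i,1}]$. The $[\zeta_j]$ are the functionals on the sides of the dual triangle. Conversely, rescaling the vectors, changing the sign of $g$, or changing coordinates in $\mathbb C^2$ does not alter the equivalence class constructed in Section 2. ∎

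## 6. The finite oscillator, and an exception for $N=2$

For $g=1$, formula (2) says that $F_n(Z_x)$ is, up to a factor depending on $x$ and a factor depending on $n$, the coefficient of $t^n$ in
$$\prod_i\Bigl(\sum_j\frac{t_j}{[z_i,\zeta_j]}\Bigr)^{x_i}.$$
This is Griffiths' generating function for multivariate Krawtchouk polynomials. For the Rahman polynomials with the parameters $p_1,\dots,p_4$ of [MPVZ], the entrywise reciprocal of the coefficient matrix is
$$\begin{pmatrix}1&1&1\\1&cp_1&-cp_2\\1&-cp_3&cp_4\end{pmatrix},\qquad c=\frac{p_1+p_2+p_3+p_4}{p_1p_4-p_2p_3}.$$
Its determinant is zero, so it has the form $([z_i,\zeta_j])$. Thus the finite oscillator is the case $g=1$.

**Corollary.** Let $N\ge N_0$. Every regular $A_2$-Leonard pair can be deformed, through regular pairs, to the finite oscillator of [MPVZ]. If one of its two spectra is an affine function of the lattice point, then $g=\pm1$ and its eigenfunctions are bivariate Krawtchouk polynomials.

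*Proof.* The admissible data form a Zariski open subset of an irreducible complex variety, and such a set is connected. If a spectrum is affine, its rows form three parallel families. Then $g$ fixes three distinct directions and is scalar. ∎

Theorem B fails for $N=2$. Let $J$ be the $3\times3$ matrix with all entries $1/3$, and let $O(\alpha)$ be the plane rotation through $\alpha$. Take the orthogonal transition matrix
$$O(5\pi/12)\otimes J+O(-\pi/4)\otimes(1-J),$$
with rows and columns indexed by the three corners followed by the three opposite midpoints. Let $\varepsilon_0,\varepsilon_1,\varepsilon_2$ be unit vectors at mutual angles $2\pi/3$. On both sides, assign the joint eigenvalue $\varepsilon_i$ to corner $i$ and $(\sqrt3-2)\varepsilon_i$ to the opposite midpoint. Direct multiplication shows that this is a regular $A_2$-Leonard pair. Its sides are not straight, since $\sqrt3-2\ne-\tfrac12$. So it is not one of the $\mathcal L(g,z,\zeta)$.

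## References

- [BCV] P.-A. Bernard, V. V. Chea, L. Vinet, *A discrete Smorodinsky–Winternitz II superintegrable system*, arXiv:2608.12909.
- [CZ] N. Crampé, M. Zaimi, *Factorized $A_2$-Leonard pair*, arXiv:2312.08312.
- [G] R. C. Griffiths, *Orthogonal polynomials on the multinomial distribution*, Austral. J. Statist. 13 (1971), 27–35.
- [HR] M. R. Hoare, M. Rahman, *A probabilistic origin for a new class of bivariate polynomials*, SIGMA 4 (2008), 089.
- [I] P. Iliev, *A Lie-theoretic interpretation of multivariate hypergeometric polynomials*, Compositio Math. 148 (2012), 991–1002.
- [IN] M. Ito, M. Noumi, *Connection formula for the Jackson integral of type $A_n$ and elliptic Lagrange interpolation*, SIGMA 14 (2018), 077.
- [IT] P. Iliev, P. Terwilliger, *The Rahman polynomials and the Lie algebra $\mathfrak{sl}_3(\mathbb C)$*, Trans. Amer. Math. Soc. 364 (2012), 4225–4238.
- [IX] P. Iliev, Y. Xu, *Discrete orthogonal polynomials and difference equations of several variables*, Adv. Math. 212 (2007), 1–36.
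- [KBI] V. E. Korepin, N. M. Bogoliubov, A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions*, Cambridge University Press, 1993.
- [L] D. A. Leonard, *Orthogonal polynomials, duality and association schemes*, SIAM J. Math. Anal. 13 (1982), 656–663.
- [MPVZ] H. Miki, S. Post, L. Vinet, A. Zhedanov, *A superintegrable finite oscillator in two dimensions with $SU(2)$ symmetry*, J. Phys. A 46 (2013), 125207.
- [R] H. Rosengren, *Felder's elliptic quantum group and elliptic hypergeometric series on the root system $A_n$*, arXiv:1003.3730.
- [T] P. Terwilliger, *Two linear transformations each tridiagonal with respect to an eigenbasis of the other*, Linear Algebra Appl. 330 (2001), 149–203.
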